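\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Metrics on the Sierpinski carpet by projections to a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gu, Qiu and Ruan, conjectured by Kigami,
which determines the symmetric self-similar weight functions that induce a
metric on the Sierpinski carpet. We project the carpet to a line and compare
the weight of a cell with a Bernoulli measure of its projection. The same
comparison leads to the properties of these metrics that are used in
sub-Gaussian heat kernel estimates.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The Brownian motion on the \textit{Sierpinski carpet} was constructed by Barlow
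and Bass \cite{BB89}, who went on to prove two-sided sub-Gaussian estimates for
its heat kernel \cite{BB92}. Its time changes by self-similar measures were
studied by Barlow and Kumagai \cite{BK} and by Kigami \cite{Kig09}. After a
time change, the Euclidean distance in the estimates has to be replaced by a
distance suited to the new measure. A candidate, which goes back to Kameyama
\cite{Kam} and was developed in \cite{Kig09}, is obtained by giving a weight to
each cell and minimizing over chains of cells. The difficulty is to show that
distinct points end up at positive distance.

To state the problem, list the corners and the midpoints of the sides of
$Q=[0,1]^2$ counterclockwise:
\begin{gather*}
p_1=(0,0),\quad p_2=(\tfrac12,0),\quad p_3=(1,0),\quad p_4=(1,\tfrac12),\\
p_5=(1,1),\quad p_6=(\tfrac12,1),\quad p_7=(0,1),\quad p_8=(0,\tfrac12).
\end{gather*}
The carpet $K\subset Q$ is the attractor of the maps $F_i(p)=(p+2p_i)/3$. Let
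$\Sigma^*$ be the set of finite words in the letters $1,\ldots,8$, including
the empty word $\emptyset$. A word $w=w_1\cdots w_n$ of length $|w|=n$
determines the map $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$ and the
\textit{$n$-cell} $K_w=F_w(K)$. For $(a,b)\in(0,1)^2$, the \textit{weight
function} $g=g_{a,b}$ is given by $g(\emptyset)=1$ and
\[
g(w)=r_{w_1}\cdots r_{w_n},\qquad
r_i=\begin{cases}a,& i\text{ odd},\\ b,& i\text{ even}.\end{cases}
\]
A \textit{chain} between $p,q\in K$ is a sequence of words
$\gamma=\big(w(1),\ldots,w(\ell)\big)$ such that $p\in K_{w(1)}$,
$q\in K_{w(\ell)}$, and consecutive cells intersect. Its \textit{total weight}
is $g(\gamma)=\sum_j g(w(j))$, and we put
\[
D_g(p,q)=\inf\{g(\gamma):\ \gamma\text{ is a chain between $p$ and $q$}\}.
\]
Chains can be reversed and concatenated, and each point lies in cells of
arbitrarily small weight. Hence $D_g$ is a pseudometric. Our purpose is to give
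a simple proof of the following result (Theorem~\ref{th2.1}).

\begin{theorem}[Gu, Qiu and Ruan \cite{GQR}]\label{th1.1}
Let $0<a,b<1$. The pseudometric $D_{g_{a,b}}$ is a metric on $K$ if and only if
both $2a+b\geq1$ and $a+2b\geq1$ hold.
\end{theorem}

According to \cite{GQR}, Kigami conjectured this in 2017, proved that the
inequalities are necessary, and announced that they are sufficient when
$b\geq1/3$. The proof of sufficiency in \cite{GQR} first shows that $D_g$
vanishes identically if it is not a metric. It then moves a chain towards a
line segment by reflections at successive scales, which for $a\geq b$ alternate
with subdivisions of cells, and finally estimates the chains that run along the
segment. Metrics of this kind were later studied on the hexacarpet by Yang
\cite{Yang}, and on nested fractals and generalized carpets by Gu, Lau, Qiu and
Ruan \cite{GLQR}. (We have not had access to the text of \cite{GLQR}, and our
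comparisons refer to \cite{GQR}.)

Our idea is to leave the chain as it is. We exhibit an affine function $\pi$ on
the plane and a measure $\nu$ on the line such that the projection
$\pi(F_w(Q))$ has measure at most a constant times $g(w)$. Along a chain
between $p$ and $q$ these projections cover the interval between $\pi(p)$ and
$\pi(q)$, which bounds the total weight from below. Two choices of $\pi$
separate all pairs of points.

The measure $\nu$ is the classical triadic doubling measure, essentially due to
Kahane \cite{Kah} (see also \cite{BM}), and the covering step is the usual mass
distribution argument. The use of the coordinate directions for $a\leq b$ and
of the diagonal directions for $a>b$ comes from \cite{GQR}, and a cancellation
like the one in \eqref{eq:carry} appears there for reflected cells
\cite[Lemma~2.7]{GQR}. Our contribution is the projection estimate,
Lemma~\ref{lem:proj}, which replaces both the dichotomy and the operations on
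chains. No result of \cite{GQR} is used.

The same estimate gives short proofs of the other properties of $D_g$ found in
\cite{GQR} (Theorem~\ref{th:adapt}, Corollary~\ref{cor:qs} and
Theorem~\ref{th:chain}). Let $\sigma$ be the set of $(a,b)\in(0,1)^2$ that
satisfy the two inequalities of Theorem~\ref{th1.1}.

\begin{theorem}[\cite{GQR}]\label{th1.2}
Let $(a,b)\in\sigma$. The metric $D_g$ is adapted to $g$ and quasisymmetric to
the Euclidean metric. It satisfies the chain condition exactly when $2a+b=1$ or
$a+2b=1$.
\end{theorem}

Section~\ref{sec2} contains the whole proof of Theorem~\ref{th1.1}.
Section~\ref{sec3}, which is not needed for that proof, recalls the notions in
Theorem~\ref{th1.2} and proves it.

\section{Metrics on the Sierpinski carpet}\label{sec2}

Throughout the paper we write
\[
\alpha=\max\{a,b\},\qquad \beta=\min\{a,b\},\qquad c=\alpha/\beta,\qquad
\lambda=\alpha+2\beta.
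\]
Since $\lambda=\min\{2a+b,\,a+2b\}$, Theorem~\ref{th1.1} takes the following
form.

\begin{theorem}\label{th2.1}
$D_g$ is a metric if and only if $\lambda\geq1$.
\end{theorem}

For necessity we follow the segments $\overline{p_1p_3}$ and
$\overline{p_2p_4}$, as in \cite{GQR}.

\begin{proof}[Proof of the ``only if\," part]
Applying $F_i$ to a chain shows that $D_g(F_i(p),F_i(q))\leq r_iD_g(p,q)$.
Moreover $F_i(p_i)=p_i$, and
\begin{equation}\label{eq:junction}
\begin{aligned}
F_1(p_3)&=F_2(p_1),&\qquad F_2(p_3)&=F_3(p_1),\\
F_2(p_4)&=F_3(p_8),& F_3(p_6)&=F_4(p_2).
\end{aligned}
\end{equation}
By symmetry $D_g(p_8,p_6)=D_g(p_2,p_4)$, so the triangle inequality gives
\[
D_g(p_1,p_3)\leq(2a+b)D_g(p_1,p_3),\qquad
D_g(p_2,p_4)\leq(a+2b)D_g(p_2,p_4).
\]
If $D_g$ is a metric, both distances are positive, and hence $\lambda\geq1$.
\end{proof}

\subsection{The measure on the line}

For $n\geq0$ and $k\in\mathbb Z$, let $J_{n,k}=3^{-n}[k-\frac12,k+\frac12]$.
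The three thirds of this interval are $J_{n+1,3k-1}$, $J_{n+1,3k}$ and
$J_{n+1,3k+1}$. Let $\nu$ be the Bernoulli measure on $\mathbb R$ which gives
mass $1$ to each $J_{0,k}$ and divides the mass of each $J_{n,k}$ among its
thirds in the proportions $\beta/\lambda,\ \alpha/\lambda,\ \beta/\lambda$. It
is $1$-periodic, has no atoms, and is positive on every interval of positive
length. The numbers $m_n(k)=\lambda^n\nu(J_{n,k})$ satisfy
\begin{equation}\label{eq:rec}
m_0(k)=1,\qquad m_{n+1}(3k)=\alpha\, m_n(k),\qquad
m_{n+1}(3k\pm1)=\beta\, m_n(k).
\end{equation}

\begin{lemma}\label{lem:doubling}
For all $n\geq0$ and $k\in\mathbb Z$, we have $m_n(k\pm1)\leq c\,m_n(k)$.
\end{lemma}

\begin{proof}
This holds for $n=0$. Consider two adjacent intervals of level $n+1$. If they
are thirds of the same interval, the ratio of their masses is $c$ or $1/c$.
Otherwise they are outer thirds of two adjacent intervals of level $n$, and the
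ratio of their masses is the same as for those two intervals. The lemma follows
by induction.
\end{proof}

Since $3k\pm2=3(k\pm1)\mp1$, we obtain the inequality on which the proof rests:
\begin{equation}\label{eq:carry}
m_{n+1}(3k\pm2)=\beta\, m_n(k\pm1)\leq\alpha\, m_n(k).
\end{equation}

\subsection{The projections of a cell}

By a \textit{projection} we mean one of the two affine functions $\pi$ that the
following table assigns to $(a,b)$. The table also lists the integers
$s_i=2\pi(p_i)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|rrrrrrrr}
 &\pi(x,y)&s_1&s_2&s_3&s_4&s_5&s_6&s_7&s_8\\ \hline
a\leq b&x-\frac12&-1&0&1&1&1&0&-1&-1\\
 &y-\frac12&-1&-1&-1&0&1&1&1&0\\ \hline
a>b&x+y-1&-2&-1&0&1&2&1&0&-1\\
 &x-y&0&1&2&1&0&-1&-2&-1
\end{array}
\]
In either case the two projections together separate the points of the plane,
and each maps $Q$ into $[-1,1]$. In every row, the values $0$ and $\pm2$ occur
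only at indices $i$ with $r_i=\alpha$. At the other indices $s_i=\pm1$, and of
course $r_i\geq\beta$. Thus \eqref{eq:rec} and \eqref{eq:carry} give
\begin{equation}\label{eq:step}
m_{n+1}(3k+s_i)\leq r_i\,m_n(k)
\qquad(n\geq0,\ k\in\mathbb Z,\ 1\leq i\leq8).
\end{equation}

\begin{lemma}\label{lem:proj}
Let $\pi$ be a projection and $w\in\Sigma^*$. The interval $H_w=\pi(F_w(Q))$
satisfies
\[
\nu(H_w)\leq(1+2c)\,\lambda^{-|w|}g(w).
\]
\end{lemma}

\begin{proof}
Define integers $k_w$ by $k_\emptyset=0$ and $k_{wi}=3k_w+s_i$. As $\pi$ is
affine, $\pi\circ F_i=(\pi+s_i)/3$. By induction on $n=|w|$, this identity and
\eqref{eq:step} yield, respectively,
\begin{equation}\label{eq:kw}
\pi\circ F_w=3^{-n}(\pi+k_w)\qquad\text{and}\qquad m_n(k_w)\leq g(w).
\end{equation}
Hence $H_w\subset3^{-n}[k_w-1,k_w+1]$ is covered by $J_{n,k_w}$ and its two
neighbors. By Lemma~\ref{lem:doubling}, their total mass is at most
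$(1+2c)\lambda^{-n}m_n(k_w)\leq(1+2c)\lambda^{-n}g(w)$.
\end{proof}

\begin{proof}[Proof of the ``if\," part]
Let $\lambda\geq1$, and let $p,q\in K$ be distinct. Choose a projection with
$\pi(p)\neq\pi(q)$, and let $I$ be the interval with these two endpoints. For
any chain $\gamma=\big(w(1),\ldots,w(\ell)\big)$ between $p$ and $q$,
consecutive intervals $H_{w(j)}$ intersect, the first contains $\pi(p)$, and
the last contains $\pi(q)$. So they cover $I$, and Lemma~\ref{lem:proj} gives
\begin{equation}\label{eq:cover}
\nu(I)\leq(1+2c)\sum_{j=1}^{\ell}\lambda^{-|w(j)|}g(w(j))\leq(1+2c)\,g(\gamma).
\end{equation}
Therefore $D_g(p,q)\geq\nu(I)/(1+2c)>0$.
\end{proof}

\section{Application to adaptedness and the chain condition}\label{sec3}

We now prove Theorem~\ref{th1.2}. In \cite[Section~3.2]{GQR}, adaptedness and
the chain condition are combined with the results of \cite{Kig09} to obtain
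sub-Gaussian heat kernel estimates for the time changed Brownian motion. We do
not repeat that step.

\subsection{Adaptedness and quasisymmetry}

Let $D_{g;1}(p,q)$ be the infimum of $g(\gamma)$ over chains between $p$ and
$q$ with at most two cells. The metric $D_g$ is \textit{$1$-adapted}, and in
particular \textit{adapted}, to $g$ if $D_{g;1}\leq CD_g$ for some constant
$C$. We need the planar analogue of Lemma~\ref{lem:doubling}; compare
\cite[Proposition~2.1]{GQR}.

\begin{lemma}\label{lem:near}
If two $n$-cells $K_v,K_w$ contain points at $\|\cdot\|_\infty$-distance less
than $3^{-n}$, then they intersect, and $g(v)\leq c^2g(w)$.
\end{lemma}

\begin{proof}
The squares $F_v(Q)$ and $F_w(Q)$ have a common vertex, which belongs to both
cells. Extend $g$ to all triadic subsquares of $Q$ by giving the factor $a$ to
the middle square. Two squares of the same size with a common side either have
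the same parent and last factors $a$ and $b$, or have parents with a common
side and equal last factors. By induction the ratio of their weights is $c$ or
$1/c$. At most two such steps lead from $F_w(Q)$ to $F_v(Q)$.
\end{proof}

\begin{theorem}\label{th:adapt}
Let $(a,b)\in\sigma$. If $|w|=n$, $p\in K_w$, $q\in K$ and
$3^{-n}\leq\|p-q\|_\infty<3^{1-n}$, then
\[
\frac{g(w)}{c^2(1+2c)}\leq D_g(p,q)\leq D_{g;1}(p,q)
\leq\frac{1+c^2}{\beta}\,g(w).
\]
In particular, $D_g$ is $1$-adapted to $g$.
\end{theorem}

\begin{proof}
The last inequality is trivial for $n=0$. For $n\geq1$, it follows from
Lemma~\ref{lem:near} applied to the parent of $K_w$ and an $(n-1)$-cell
containing $q$.

For the first inequality, let $B=\{z:\|z-p\|_\infty<3^{-n}\}$. Stop a chain
between $p$ and $q$ at its first cell that is not contained in $B$. This gives
a chain $\gamma$ between $p$ and a point $q'\notin B$, all of whose cells meet
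$B$. By Lemma~\ref{lem:near}, every $n$-cell meeting $B$ has weight at least
$c^{-2}g(w)$. If a cell of $\gamma$ contains such an $n$-cell, we are done.
Otherwise the words of $\gamma$ have the form $v(j)u(j)$, where $|v(j)|=n$ and
$g(v(j))\geq c^{-2}g(w)$.

One of the two projections satisfies
$|\pi(p)-\pi(q')|\geq\|p-q'\|_\infty\geq3^{-n}$. For this projection the
intervals $3^nH_{v(j)u(j)}$ cover an interval of length $1$. By \eqref{eq:kw}
they are integer translates of the intervals $H_{u(j)}$. Since $\nu$ is
$1$-periodic, Lemma~\ref{lem:proj} gives
\[
1\leq\sum_j\nu(H_{u(j)})\leq(1+2c)\sum_jg(u(j))
\leq c^2(1+2c)\,\frac{g(\gamma)}{g(w)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:qs}
Let $(a,b)\in\sigma$. There is $C>0$ such that for all $p,q,z\in K$ with
$q\neq p$,
\[
\frac{D_g(p,z)}{D_g(p,q)}\leq C\max\{t^{-\log_3\alpha},\,t^{-\log_3\beta}\},
\qquad\text{where } t=\frac{\|p-z\|_\infty}{\|p-q\|_\infty}.
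\]
Thus $D_g$ is quasisymmetric to the Euclidean metric.
\end{corollary}

\begin{proof}
We may assume $z\neq p$. Apply Theorem~\ref{th:adapt} to the pairs $(p,q)$ and
$(p,z)$, using nested cells that contain $p$, of levels $n$ and $n'$
respectively. The left side is then at most a constant times
$\max\{\alpha^{n'-n},\beta^{n'-n}\}$, and $3^{n-n'}\leq3t$.
\end{proof}

\subsection{Chain condition}

The metric $D_g$ satisfies the \textit{chain condition} if there is $C>0$ such
that, for all $p,q\in K$ and $N\geq1$, some points $p=q_0,q_1,\ldots,q_N=q$ of
$K$ have $D_g(q_{j-1},q_j)\leq CD_g(p,q)/N$ for every $j$.

\begin{theorem}\label{th:chain}
Let $(a,b)\in\sigma$. The chain condition holds for $D_g$ exactly when
$\lambda=1$.
\end{theorem}

\begin{proof}
Suppose that the chain condition holds, and fix $p\neq q$. Put $L=2CD_g(p,q)$.
Given $n$, take $N$ with $L/N\leq\beta^n$, and join each $q_{j-1}$ to $q_j$ by
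a chain of total weight at most $L/N$. Since $g(w)\geq\beta^{|w|}$, all words
in these chains have length at least $n$. Applied to their concatenation, the
first inequality in \eqref{eq:cover} gives $0<\nu(I)\leq(1+2c)\lambda^{-n}L$.
As $n$ is arbitrary, $\lambda=1$.

Conversely, let $\lambda=1$. Denote by $\delta_n(p,q)$ the least total weight
of a chain of $n$-cells between $p$ and $q$. We first show that $\delta_n$ is
bounded uniformly in $n$. It obeys the triangle inequality and is invariant
under the symmetries of $Q$. Also $\delta_0=1$ and
$\delta_{n+1}(F_i(p),F_i(q))\leq r_i\delta_n(p,q)$. Let
$V=\{p_1,p_3,p_5,p_7\}$ if $2a+b=1$, and $V=\{p_2,p_4,p_6,p_8\}$ otherwise. By
\eqref{eq:junction} and induction, $\delta_n\leq1$ for cyclically consecutive
points of $V$, so $\delta_n\leq2$ on $V\times V$.

Let $M_n$ be the supremum of $\delta_n$ on $K\times V$. The sets
$F_1(V),\ldots,F_8(V)$ cover $V$, and cyclically consecutive ones intersect. To
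go from a point of $K_i$ to a point of $V$, we may go to a suitable point of
$F_i(V)$ and then cross at most four other $1$-cells $K_j$, each between two
points of $F_j(V)$. Thus $M_{n+1}\leq\alpha M_n+8$. It follows that
$M_n\leq8/(1-\alpha)$, and that $\delta_n\leq C_1:=16/(1-\alpha)$ on
$K\times K$.

Now let $p\neq q$ and $N\geq1$. Put $L=2C_1D_g(p,q)$ and take $n$ with
$\alpha^n\leq L/N$. Choose a chain between $p$ and $q$ of total weight at most
$2D_g(p,q)$. Any two points of a cell $K_w$ are joined by a chain of
$(|w|+n)$-cells of total weight at most $C_1g(w)$. Making such a replacement in
each cell, we get a chain between $p$ and $q$ of total weight at most $L$, in
which every cell has weight at most $L/N$. Cut it into consecutive blocks,
ending a block as soon as its weight reaches $L/N$. There are at most $N$
blocks, each of weight at most $2L/N$. Take for the $q_j$ points where
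consecutive blocks meet, repeating $q$ at the end if necessary. The chain
condition then holds with $C=4C_1$.
\end{proof}

\end{document}
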